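\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rek}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\foh}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sums}{\sideset{}{^*}\sum}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{Simple zeros of primitive Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

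\begin{abstract}
We study the multiplicities of the low zeros of Dirichlet
$L$-functions, averaged over all primitive characters with conductor
of size $Q$. Under GRH we show that as $Q\to\infty$ a proportion at
least $\frac{189}{202}=0.93564\ldots$ of these zeros are simple and
at least $\frac{391}{404}=0.96782\ldots$ are distinct. The previous
records, $0.93508\ldots$ and $0.96754\ldots$, rest on pair
correlation. We also show that a proportion at most $\frac{13}{2026}$
have multiplicity three or more. The proof requires the joint second
moments, over the zeros, of a sum over primes of length almost $Q^2$
and of $L'(\rho,\chi)$ times a mollifier of length almost $Q$. We
obtain these from a version of the asymptotic large sieve for
coefficients which depend smoothly on the sizes of the prime factors,
whose main term we evaluate in closed form.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

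Let $\chi$ be a primitive Dirichlet character modulo $q>1$, and let
\begin{equation}
L(s,\chi)\ =\ \sum_{n=1}^\infty \chi(n)n^{-s}.
\end{equation}
The Generalized Riemann Hypothesis (GRH) for these functions asserts
that each non-trivial zero is $\rho=\foh+i\gamma$ with $\gamma\in\R$.
We write $m_\rho$ for the multiplicity of $\rho$, and all sums over
zeros count multiplicity. One expects that always $m_\rho=1$.

Fix a non-negative, non-zero $W\in C_c^\infty(1,2)$. For a function
$G$ of the character put
\begin{equation}
\E[G]\ =\ \frac1{\mathcal D}\sum_q\frac{W(q/Q)}{\varphi(q)}
\sums_{\chi\bmod q}G(\chi),
\end{equation}
where the star restricts to primitive characters and $\mathcal D$ is
chosen so that $\E[1]=1$. Fix also a function $\omega\ge0$ on $\R$
with $\int\omega=1$ whose Fourier transform is smooth and compactly
supported. With $\cL=\log Q$, we average a function of the zeros by
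\begin{equation}\label{eq:average}
\av{G}\ =\ \frac{2\pi}{\cL}\,
\E\Big[\sum_\gamma\omega(\gamma)G(\rho,\chi)\Big].
\end{equation}
Then $\av1\to1$ as $Q\to\infty$. If $\omega(t)$ is proportional to
$|\int\Phi(x)x^{it-1}dx|^2$ with $\Phi\in C_c^\infty(0,\infty)$, these
are the weights of Chandee, Lee, Liu and Radziwi\l\l\ \cite{CLLR}.

There are two classical ways to count simple zeros on the Riemann
Hypothesis. For $\zeta(s)$, Montgomery \cite{Mon} obtained the
proportion $\frac23$ from pair correlation, while Conrey, Ghosh and
Gonek \cite{CGG} obtained $\frac{19}{27}$ from mollified moments of
$\zeta'(\rho)$, under a further hypothesis which Bui and Heath-Brown
\cite{BHB} removed. Recently Xu \cite{Xu} found a way to use both at
once, and reached $0.71274$.

For Dirichlet $L$-functions averaged over the conductor, the best
bounds have all come from pair correlation. Following work of
\"Ozl\"uk \cite{Oz}, the proportion $\frac{11}{12}$ was proved in
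\cite{CLLR}. Better test functions gave $0.9322$ (Sono \cite{So}) and
$0.9350$ (Chirre, Gon\c calves and de Laat \cite{CGL}, by
semidefinite programming). By adding a packing argument, Xu \cite{Xu}
obtained $0.935087$ for simple zeros and $0.967543$ for distinct
zeros. Our main result is

\begin{thm}\label{thm:main}
Assume GRH for Dirichlet $L$-functions. Then
\begin{equation}\label{eq:main}
\limsup_{Q\to\infty}\av{(m_\rho-1)^2}\ \le\ \frac{13}{202}.
\end{equation}
Moreover, for each integer $r\ge2$,
\begin{equation}\label{eq:mainr}
\limsup_{Q\to\infty}\av{1_{\{m_\rho\ge r\}}}\ \le\
\frac{13}{2(24r-41)^2+104}.
\end{equation}
\end{thm}

Taking $r=2$, and using $1-1/m\le\foh(m-1)^2$ in \eqref{eq:main}, we
obtain

\begin{cor}\label{cor:simple}
Assume GRH for Dirichlet $L$-functions. The proportions of simple and
of distinct zeros satisfy
\begin{equation}
\liminf_{Q\to\infty}\av{1_{\{m_\rho=1\}}}\ \ge\ \frac{189}{202},
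\qquad
\liminf_{Q\to\infty}\av{\frac1{m_\rho}}\ \ge\ \frac{391}{404}.
\end{equation}
\end{cor}

The numerical gain in Corollary \ref{cor:simple} is small, and the
conjectured proportion $1$ remains open. The gain is larger for
higher multiplicities. When $r=3$ the bound \eqref{eq:mainr} is less
than $0.0065$, whereas the pair correlation estimate
$\av{m_\rho-1}\le0.0650+o(1)$ underlying \cite{CGL} yields $0.0325$.
No computer calculation is needed for any of our constants.

\begin{rek}
Alp\"oge \cite{Alp} has announced a proof of GRH for Dirichlet
$L$-functions, with a Lean formalization. We keep the hypothesis in
our statements. It is the only one we use, so granting \cite{Alp} our
results are unconditional.
\end{rek}

We attach two Dirichlet polynomials to each zero. Let
$f\in C_c^\infty(-2,2)$ be real, and put
\begin{equation}\label{eq:defJ}
J(s)\ =\ \frac1\cL\sum_n\frac{\Lambda(n)\chi(n)}{n^s}
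f\Big(\frac{\log n}\cL\Big).
\end{equation}
Let $\nu\in C_c^\infty(0,1)$ be real, and let $P(u)=\int_u^\infty\nu$.
Choose $\eta_0>0$ with $\nu(x)=0$ for $x\ge1-3\eta_0$, and a smooth
real $V$ equal to $1$ on $(-\infty,1+\eta_0]$ and to $0$ on
$[1+2\eta_0,\infty)$. Put
\begin{equation}\label{eq:defF}
F(s)\ =\ -\frac1\cL\sum_l\frac{\chi(l)\log l}{l^s}
V\Big(\frac{\log l}\cL\Big)\cdot
\sum_d\frac{\mu(d)\chi(d)}{d^s}P\Big(\frac{\log d}\cL\Big).
\end{equation}
Up to a negligible error $F(\rho)$ is $L'(\rho,\chi)/\cL$ times a
mollifier. Write $x_+=\max(x,0)$ and
\begin{equation}
\kappa(u,w)\ =\ (u+w-1)_+-(u-1)_+-(w-1)_+.
\end{equation}

\begin{thm}\label{thm:moments}
Assume GRH for Dirichlet $L$-functions. As $Q\to\infty$,
\begin{align}
\av J&\ \to\ -\int_0^2f(u)\min(u,1)\,du,\label{eq:J1}\\
\av{|J|^2}&\ \to\ \int_0^2f(u)^2\min(u,1)\,du
+2\int_0^2\!\!\int_0^2f(u)f(u+w)\kappa(u,w)\,du\,dw,\label{eq:J2}\\
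\av F&\ \to\ \int_0^1\nu(x)\big(\foh+x\big)\,dx,\label{eq:F1}
\end{align}
and
\begin{align}
\av{|F|^2}-|\av F|^2&\ \to\ \frac1{12}\int_0^1\nu^2
+\frac1{12}\Big(\int_0^1\nu\Big)^2,\label{eq:F2}\\
\av{F\overline J}-\av F\overline{\av J}&\ \to\
\int_0^1\!\!\int_0^1\nu(x)\Big[\frac{u(1-u)}2f(u)
+\big(\foh-u\big)f(u+x)\Big]du\,dx.\label{eq:FJ}
\end{align}
\end{thm}

At a multiple zero $F$ essentially vanishes, and the explicit formula
gives a negative upper bound for $\Re J$. The idea of putting these
two facts into one least squares inequality is due to Xu \cite{Xu},
who applied it to $\zeta(s)$ with a mollifier of length $T^{1/2-\eps}$
and a prime sum of length $T^{1-\eps}$. Theorem \ref{thm:moments}
doubles both exponents in our family. Here $F$ alone gives the
proportion $\frac78$, and $J$ alone (with the Fej\'er kernel) gives
$\frac{11}{12}$. Together they give $\frac{189}{202}$.

\begin{rek}
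The main terms \eqref{eq:F1} and \eqref{eq:F2} have the same shape as
those of \cite{CGG,BHB}, and \eqref{eq:J1} is a form of the pair
correlation theorem of \cite{CLLR}. The moment \eqref{eq:J2} is a
triple correlation. Chandee and Lee \cite{CL} computed the $n$-level
densities of this family in the corresponding range, for test
functions which are even in each variable. We need both one-sided
test functions and mollifiers, so we work directly with the
asymptotic large sieve of Conrey, Iwaniec and Soundararajan
\cite{CIS}.
\end{rek}

In \S\ref{sec:prelim} we convert sums over zeros to mean values and
collect the estimates for sums over primes. In \S\ref{sec:als} we
evaluate the mean values (Theorem \ref{thm:als}). We deduce Theorem
\ref{thm:moments} in \S\ref{sec:moments} and Theorem \ref{thm:main}
in \S\ref{sec:count}. Two convergence estimates are deferred to
Appendix \ref{sec:app}.

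\section{Arithmetic Preliminaries}\label{sec:prelim}

\subsection{Notation}

We assume GRH from now on. Implied constants may depend on the fixed
smooth functions and on $\eta$ and $\eps$. We write
$\widetilde W(s)=\int_0^\infty W(x)x^{s-1}dx$. By Lemma 3.3 of
\cite{CL},
\begin{equation}\label{eq:D}
\mathcal D\ \sim\ \mathfrak c\,\widetilde W(1)Q,\qquad
\mathfrak c\ =\ \prod_p\big(1-p^{-2}-p^{-3}\big).
\end{equation}
The function $v(x)=\int\omega(t)e^{-itx}dt$ is smooth and compactly
supported, and $v(0)=1$. For real sequences $a,b$ set
$D_a(s)=\sum a(n)\chi(n)n^{-s}$ and $\|a\|^2=\sum a(n)^2/n$, and put
\begin{equation}\label{eq:defI}
I(a,b)\ =\ \sum_{m,n}\frac{a(m)b(n)}{\sqrt{mn}}\,
v\Big(\log\frac mn\Big)\,\E\big[\chi(m)\overline\chi(n)\big].
\end{equation}
For finitely supported sequences this is
$\E\int\omega(t)(D_a\overline{D_b})(\foh+it)\,dt$. Only terms with
$m\asymp n$ occur in \eqref{eq:defI}. We write $*$ for Dirichlet
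convolution and $\lambda(n)=\Lambda(n)/\cL$.

\subsection{Sums over zeros}

If $h$ has a smooth, compactly supported Fourier transform, the
explicit formula (\cite{IK}, Theorem 5.12) and Stirling's formula
give, for $Q<q<2Q$,
\begin{multline}\label{eq:explicit}
2\pi\sum_\gamma h(\gamma)\ =\
\int h(t)\big(\cL+O(\log(2+|t|))\big)dt\\
-\sum_n\frac{\Lambda(n)}{\sqrt n}\int h(t)
\big(\chi(n)n^{-it}+\overline\chi(n)n^{it}\big)dt.
\end{multline}

\begin{lem}\label{lem:zeros}
If $a,b$ are supported on $n\le Q^2$, then
\begin{equation}\label{eq:zeros}
\av{D_a\overline{D_b}}\ =\ I(a,b)-I(a*\lambda,b)-I(a,b*\lambda)
+O\big(\|a\|\,\|b\|/\cL\big),
\end{equation}
and each term here is $O(\|a\|\,\|b\|)$. More precisely, if
$0\le\lambda'\le\lambda$ then
\begin{equation}\label{eq:lambdaprime}
I(a*\lambda',b)\ \ll\ \|a\|\,\|b\|
\Big(\sum_{k\le Q^3}\frac{\lambda'(k)}k\Big)^{1/2}.
\end{equation}
\end{lem}

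\begin{proof}
The large sieve (\cite{IK}, Theorem 7.13) gives
$\E|D_a(\foh+it)|^2\ll\|a\|^2$ for sequences supported on $n\ll Q^2$.
Hence $I(a,b)\ll\|a\|\,\|b\|$ for such sequences, and
\eqref{eq:zeros} is \eqref{eq:explicit} with
$h(t)=\omega(t)(D_a\overline{D_b})(\foh+it)$. In $I(a*\lambda',b)$ we
may restrict to $m\ll Q^2$. For these $m$ we have
$\sum_{k|m}\lambda(k)\ll1$, so
$(a*\lambda')(m)^2\ll\sum_{k|m}\lambda'(k)a(m/k)^2$ by Cauchy's
inequality. Dividing by $m$ and summing gives \eqref{eq:lambdaprime}.
\end{proof}

\subsection{Symbols}

A \emph{tuple} is $u=(u_1,\dots,u_k)\in(0,\infty)^k$ with $k\ge0$. We
write $\#u=k$ and $|u|=u_1+\dots+u_k$, and we integrate over all
tuples by
\begin{equation}
\int(\cdots)\,d^*u\ =\ \sum_{k\ge0}\frac1{k!}
\int_{(0,\infty)^k}(\cdots)\,\frac{du_1}{u_1}\cdots\frac{du_k}{u_k}.
\end{equation}
A squarefree $n=p_1\cdots p_k$ has the tuple
$u(n)=(\log p_1/\cL,\dots,\log p_k/\cL)$.

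\begin{defi}[Symbols]
A \emph{symbol} is a function $\ba$ on tuples which is smooth and
symmetric for each $k$. Its \emph{sequence} is
$a(n)=\mu^2(n)\ba(u(n))$. A real symbol is \emph{regular} if for some
$\eta\in(0,1)$ it vanishes unless $|u|\le2-\eta$ and every
$u_i\ge\eta$.
\end{defi}

We denote concatenation of tuples by commas. For a tuple $w$ and
$y>0$, let $\ba[w;y]$ be the density at $y$ of the image of the
measure $\ba(w,u)\,d^*u$ under $u\mapsto|u|$. For regular $\ba$ this
is a smooth function of $w$ and $y$. Define
\begin{multline}\label{eq:defcI}
\cI(\ba,\bb)\ =\ \int\ba(g)\bb(g)\,d^*g
-\iiint(-1)^{\#e+\#e'}\\
\times\int_1^\infty(y-1)\,\ba\big[g,e;\,y+|e'|\big]\,
\bb\big[g,e';\,y+|e|\big]\,dy\;d^*g\,d^*e\,d^*e'.
\end{multline}

\begin{thm}\label{thm:als}
If $a,b$ are the sequences of regular symbols $\ba,\bb$, then
$I(a,b)\to\cI(\ba,\bb)$ as $Q\to\infty$.
\end{thm}

\subsection{Sums over primes}

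Until the end of \S\ref{sec:als} we fix regular symbols $\ba,\bb$
with a common $\eta$. Call an integer \emph{rough} if it has no prime
factor below $Q^\eta$. A rough $n\le Q^4$ has $O(1)$ prime factors.
Mertens' theorem and the upper bound sieve give
\begin{equation}\label{eq:sieve}
\sum_{\substack{n\le Q^4\\ n\text{ rough}}}\frac1n\ \ll\ 1,\qquad
\sum_{\substack{x<n\le x+H\\ n\text{ rough}}}1\ \ll\ \frac H\cL
\quad(H\ge Q^{1/4}).
\end{equation}
We use GRH through the following standard estimate, obtained by
shifting a Mellin integral of $\log L(s,\psi)$ to $\Re s=\foh+\eps$.
If $U\in C_c^\infty(0,\infty)$ is fixed, $Q^{\eta/2}\le Z\le Q^3$,
and $\psi$ is a non-principal character of modulus at most $Q^2$,
then
\begin{equation}\label{eq:grh}
\sum_p\frac{\psi(p)U(p/Z)}{p^{1/2+it}}\ \ll\ (Q(1+|t|))^\eps.
\end{equation}
For $\psi=1$ the same bound holds after subtracting
$\int U(y/Z)y^{-1/2-it}dy/\log y$, and this integral is
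$O(Z^{1/2}(1+|t|)^{-2})$.

\begin{lem}\label{lem:nonprincipal}
Uniformly in $g\ge1$ and in non-principal $\psi$ of modulus at most
$Q^2$,
\begin{equation}
\sum_{(M,N)=1}\frac{a(gM)b(gN)\psi(M)\overline\psi(N)}
{M^{1/2+it}N^{1/2+it'}}\ \ll\ \big(Q(1+|t|+|t'|)\big)^\eps.
\end{equation}
\end{lem}

\begin{proof}
The argument is that of Lemma 3.5 of \cite{CL}. Write $M$ and $N$ as
products of boundedly many distinct primes not dividing $g$. Localize
each prime smoothly to a dyadic range, which gives $\cL^{O(1)}$
boxes, and separate the variables in the symbols by Fourier
inversion. Remove the distinctness condition by inclusion-exclusion
over set partitions. A block of two or more equal primes contributes
$O(1)$ trivially. A block of one prime is bounded by \eqref{eq:grh},
since omitting the $O(1)$ primes dividing $g$ costs $O(1)$.
\end{proof}

\begin{lem}\label{lem:short}
Let $Q\ll H\ll x\ll Q^{2-\eta}$, and let $w$ be supported in
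$[x,x+H]$ with $w^{(j)}\ll_jH^{-j}$. If $g$ is squarefree and
$M\le Q^2$, then
\begin{equation}
\sum_{(n,M)=1}b(gn)w(n)\ =\ \frac1\cL\int
\bb\Big[u(g);\frac{\log y}\cL\Big]w(y)\,dy+O(HQ^{-\eta/3}).
\end{equation}
\end{lem}

\begin{proof}
We may suppose $g\le Q^2$. There are
$O(HQ^{-\eta}+x^{1/2})=O(HQ^{-\eta/2})$ rough $n\in[x,x+H]$ which are
not squarefree or not coprime to $gM$. So we may replace the sum by
\[
\sum_{k\ge1}\frac1{k!}\sum_{p_1,\dots,p_k}
\bb\Big(u(g),\frac{\log p_1}\cL,\dots,\frac{\log p_k}\cL\Big)
w(p_1\cdots p_k).
\]
Localize to $p_i\asymp Z_i$, where $Z_i\gg Q^\eta$ and
$\prod Z_i\asymp x$, and separate the variables in $\bb$ as before.
Apply Mellin inversion to $w$, noting that
$\widetilde w(\foh+it)\ll Hx^{-1/2}(1+H|t|/x)^{-2}$. By
\eqref{eq:grh} each sum over $p_i$ is an integral plus an error. The
product of the $k$ integrals gives the main term. A product
containing both an integral and an error contributes
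$O(Hx^{-1/2}(x/Q^\eta)^{1/2}Q^\eps)$. The product of the $k$ errors
contributes $O(x^{1/2}Q^\eps)$. Both are $O(HQ^{-\eta/2+\eps})$.
\end{proof}

\section{The Asymptotic Large Sieve: Proof of Theorem
\ref{thm:als}}\label{sec:als}

We follow the scheme of \cite{CIS}. After removing the diagonal we
pass to a complementary divisor and discard the non-principal
characters. The principal characters leave a kernel, which we
evaluate for each pair of indices in \S\ref{sec:kernel} and sum in
\S\ref{sec:sumkernel}.

\subsection{Removing the diagonal}

In \eqref{eq:defI} write $m=gM$ and $n=gN$ with $(M,N)=1$. Then
$\chi(m)\overline\chi(n)=1_{\{(q,g)=1\}}\chi(M)\overline\chi(N)$.
Since $g$ is rough, the moduli with $(q,g)>1$ have total weight
$O(Q^{-\eta})$. By Lemma \ref{lem:nonprincipal} and \eqref{eq:sieve}
we may therefore drop the factor $1_{\{(q,g)=1\}}$ at a cost
$O(Q^{-\eta+\eps})$. The terms $M=N=1$ give $\sum a(g)b(g)/g$, which
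tends to the first term of \eqref{eq:defcI} by Mertens' theorem.

For the other terms fix $g$, and put
\begin{equation}
k\ =\ |M-N|\ \ge\ 1,\qquad
c(M,N)\ =\ \frac{a(gM)b(gN)}{\sqrt{MN}}\,v\Big(\log\frac MN\Big).
\end{equation}
All sums over $M,N$ below are over coprime pairs with $M\ne N$, and
all estimates are uniform in $g$. For $(q,MN)=1$, the sum of
$\chi(M)\overline\chi(N)$ over primitive $\chi\bmod q$ is
$\sum_{d|(q,k)}\varphi(d)\mu(q/d)$. Thus the off-diagonal part of
$I(a,b)$ is $\mathcal D^{-1}\sum_gS_g/g$, where
\begin{equation}\label{eq:Sg}
S_g\ =\ \sum_{M,N}c(M,N)\sum_{\substack{(rd,MN)=1\\ d|k}}
\frac{\mu(r)\varphi(d)}{\varphi(rd)}W\Big(\frac{rd}Q\Big).
\end{equation}

\subsection{Discarding the non-principal characters}

Let $R=Q^{\eta/4}$, and define
\begin{align}
\Delta_1&\ =\ \sum_{r\le R}\frac{\mu(r)}{\varphi(r)}
\sum_{j|r}\frac{\mu(j)}j\sum_{(h,MN)=1}\frac1{\varphi(jh)}
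W\Big(\frac{rk}{hQ}\Big),\\
\Delta_2&\ =\ \sum_{r\le R}\mu(r)\sum_{(d,MN)=1}
\frac1{\varphi(rd)}W\Big(\frac{rd}Q\Big).
\end{align}

\begin{lem}\label{lem:principal}
We have
$S_g=\sum_{M,N}c(M,N)(\Delta_1-\Delta_2)+O(Q^{1-\eta/5})$.
\end{lem}

\begin{proof}
For $r>R$ in \eqref{eq:Sg}, detect $d|k$ by characters modulo $d$,
and view them modulo $rd$ to absorb the coprimality condition. By
Lemma \ref{lem:nonprincipal} the non-principal ones contribute
\[
\ll\ Q^\eps\sum_{r>R}\ \sum_{d\le2Q/r}\frac{\varphi(d)}{\varphi(rd)}
\ \ll\ \frac{Q^{1+\eps}}R.
\]
The principal character contributes
$\sum_{r>R}\sum_d\mu(r)W(rd/Q)/\varphi(rd)$ to the inner sum, subject
to $(rd,MN)=1$. As $\sum_{r|q}\mu(r)=0$ for $q>1$, and $(r,MN)=1$
holds automatically for $r\le R$, this equals $-\Delta_2$.

For $r\le R$ the whole coprimality condition is automatic, because
$(k,MN)=1$. For squarefree $r$ we have
$\varphi(d)/\varphi(rd)=\varphi(r)^{-1}\sum_{j|(r,d)}\mu(j)/j$.
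Putting $h=k/d$, this part of the inner sum in \eqref{eq:Sg} becomes
\[
\sum_{r\le R}\frac{\mu(r)}{\varphi(r)}\sum_{j|r}\frac{\mu(j)}j
\sum_{h:\ jh|k}W\Big(\frac{rk}{hQ}\Big).
\]
Here $h\le RQ^{1-\eta}$. Detect $jh|k$ by characters modulo $jh$. The
principal character gives $\Delta_1$.

For a non-principal character, localize smoothly to $N\asymp Z$ by a
factor $U(N/Z)$. In the variables $x=\log(M/N)$ and $y=\log N$ the
weight is
\[
U(e^y/Z)\,v(x)\,W\big(re^y|e^x-1|/(hQ)\big).
\]
It is supported on $|x|\asymp\delta:=hQ/(rZ)$, where
$Q^{-2}\ll\delta\ll1$, and its derivatives $\partial_x^i\partial_y^l$
are $O(\delta^{-i})$. Its Fourier transform is therefore
$O(\delta(1+\delta|t|)^{-2}(1+|t'|)^{-2})$, and Lemma
\ref{lem:nonprincipal} bounds the sum over $M,N$ by $O(Q^\eps)$.
Summing over $Z,r,j,h$ gives $O(RQ^{1-\eta+2\eps})$.
\end{proof}

\subsection{Evaluating the kernel}\label{sec:kernel}

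\begin{lem}\label{lem:kernel}
For coprime rough $M\ne N$, both at most $Q^2$,
\begin{multline}\label{eq:kernel}
\Delta_1-\Delta_2\ =\ -\big(\mathfrak c+O(R^{-1/2})\big)
\frac{\widetilde W(1)Q}{2k}\sum_{\substack{e|MN\\ eQ<k}}\mu(e)\\
+O\bigg(RQ^{-1+\eps}+\sum_{e|MN}\frac1e
\min\Big\{\Big(\frac{eQ}k\Big)^{1/10},
\Big(\frac{eQ}k\Big)^{5/4}\Big\}\bigg).
\end{multline}
\end{lem}

\begin{proof}
For squarefree $r\le R$ put
\[
K_r(s)\ =\ \frac1{r^s\varphi(r)}
\prod_{p|r}\Big(1+\frac{p^{s-1}-p^{-1}}{p-1}\Big)
\prod_{p\nmid rMN}\Big(1+\frac{p^{s-1}}{p-1}\Big),
\]
and let $K(s)=\sum_{r\le R}\mu(r)K_r(s)$. With $x=p^{s-1}$ we have
\[
\sum_{i\ge0}\frac{p^{is}}{\varphi(p^i)}=\frac{1+x/(p-1)}{1-x},\qquad
\sum_{i\ge0}\frac{p^{is}}{\varphi(p^{i+1})}=\frac1{(p-1)(1-x)}.
\]
Mellin inversion therefore gives
\begin{equation}\label{eq:Delta1}
\Delta_1\ =\ \sum_{e|MN}\frac{\mu(e)}e\,\frac1{2\pi i}
\int_{(-1/4)}\widetilde W(s)\Big(\frac{eQ}k\Big)^s\zeta(1-s)K(s)\,ds.
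\end{equation}
Moving to $\Re s=\frac1{10}$, the pole at $s=0$ contributes
$\widetilde W(0)K(0)\varphi(MN)/(MN)$. In the same way the sum over
$d$ in $\Delta_2$ is
\[
\frac1{2\pi i}\int_{(1)}\widetilde W(s)\frac{(Q/r)^s}{\varphi(r)}
\zeta(1+s)\prod_{p|MN}(1-p^{-1-s})
\prod_{p\nmid rMN}\Big(1+\frac{p^{-1-s}}{p-1}\Big)ds.
\]
Moving to $\Re s=-1+\eps$ shows that $\Delta_2$ equals the same polar
contribution, up to $O(RQ^{-1+\eps})$. It remains to evaluate
\eqref{eq:Delta1} on the line $\Re s=\frac1{10}$.

In the strip $\frac1{10}\le\Re s\le\frac54$ we have
$(1+\frac x{p-1})(1-\frac xp)=1+O(p^{-3/2})$. Hence
$K_r(s)/\zeta(2-s)$ is holomorphic there and is
$O(r^{-1-\Re s+\eps})$, so that $K(s)/\zeta(2-s)$ is bounded. Its
value at $s=1$ is
\[
\frac{\varphi(MN)}{MN}\sum_{r\le R}\frac{\mu(r)}{r\varphi(r)}
\prod_{p|r}(1-p^{-2})\ =\ \mathfrak c+O(R^{-1/2}).
\]
If $eQ\ge k$ we bound the integral on $\Re s=\frac1{10}$. If $eQ<k$
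we move to $\Re s=\frac54$, crossing only the pole of $\zeta(2-s)$.
As $\zeta(0)=-\foh$, this gives \eqref{eq:kernel}.
\end{proof}

\subsection{Summing the kernel}\label{sec:sumkernel}

We have $c(M,N)\ll1/M$, with support on rough $M\asymp N$ of size at
most $Q^{2-\eta}$. So the term $RQ^{-1+\eps}$ in \eqref{eq:kernel}
contributes $O(RQ^{1-\eta+\eps})$ to $S_g$, and the term
$O(R^{-1/2})$ contributes $O(Q\cL R^{-1/2})$.

In the remaining terms write $e=e_1e_2$ with $e_1|M$ and $N=e_2n$.
Then $eQ/k=e_1Q/|n-M/e_2|$. Consider the sum over rough $n$ of the
minimum in \eqref{eq:kernel}. The $n$ within $Q^{1/4}$ of $M/e_2$
contribute $O(Q^{3/4})$, because $eQ/k\le Q^5$. The others contribute
$O(e_1Q/\cL)$, by \eqref{eq:sieve} in dyadic ranges. The total
contribution to $S_g$ is thus
\[
\ll\ \sum_{e_1,e_2}\frac1{e_1e_2}\sum_{e_1|M}\frac1M\cdot
\frac{e_1Q}\cL\ \ll\ \frac Q\cL,
\]
all variables being rough. By \eqref{eq:D} we obtain
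\begin{equation}\label{eq:Sg2}
\frac{S_g}{\mathcal D}\ =\ -\frac{1+o(1)}2\sum_M\sum_{e_1|M}
\sum_{(e_2,M)=1}\mu(e_1e_2)
\sum_{\substack{(n,M)=1\\ |M-e_2n|>e_1e_2Q}}
\frac{c(M,e_2n)}{|M-e_2n|}+o(1).
\end{equation}

Split the inner sum smoothly into $O(\cL)$ dyadic ranges of $M-e_2n$.
The ranges meeting the cutoff $|M-e_2n|=e_1e_2Q$ contribute
$O(1/(\cL Me_2))$ by \eqref{eq:sieve}. In each other range $n$ runs
over an interval of length $\gg Q$, and Lemma \ref{lem:short}
applies. Throughout, $\log n=\log(M/e_2)+O(1)$. Also
\[
\int_{|M-N|>eQ}v\Big(\log\frac MN\Big)\sqrt{\frac MN}\,
\frac{dN}{|M-N|}\ =\ 2\Big(\log\frac M{eQ}\Big)_++O(1).
\]
Hence, for squarefree $ge_2$, the inner sum in \eqref{eq:Sg2} is
\[
\frac{2a(gM)}{Me_2}\,\bb\Big[u(ge_2);\frac{\log(M/e_2)}\cL\Big]
\Big(\frac{\log(M/(e_1e_2))}\cL-1\Big)_+
+O\Big(\frac1{\cL Me_2}\Big).
\]
Divide by $g$ and sum over $g$, $e_1$, $e_2$ and $M/e_1$. The error
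term gives $O(1/\cL)$. By Mertens' theorem the main term becomes an
integral over the corresponding tuples $g,e,e',u$, since repeated
primes contribute $O(Q^{-\eta})$. Thus
$\mathcal D^{-1}\sum_gS_g/g$ tends to
\[
-\int(-1)^{\#e+\#e'}\ba(g,e,u)\,\bb\big[g,e';\,|e|+|u|-|e'|\big]
\big(|u|-|e'|-1\big)_+\,d^*g\,d^*e\,d^*e'\,d^*u.
\]
With $y=|u|-|e'|$ this is the second term of \eqref{eq:defcI}, and
Theorem \ref{thm:als} is proved. \qed

\section{The Joint Moments: Proof of Theorem
\ref{thm:moments}}\label{sec:moments}

We first express the moments through a bilinear form $\cB$ on
symbols. We evaluate $\cB$ for ratios of $L$-functions, and then
recover $F$ and $J$ by integrating over the shifts. This use of
ratios follows Conrey and Snaith \cite{CS}. Here the ratio formula is
an identity between convergent integrals, and no conjecture is
involved.

\subsection{Passing to the limit}

Let $\ba^+(u)=\sum_iu_i\,\ba(u^{(i)})$, where $u^{(i)}$ is $u$ with
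$u_i$ deleted. On squarefree integers the sequence of $\ba^+$ is
$a*\lambda$. Put
\begin{equation}\label{eq:defB}
\cB(\ba,\bb)\ =\ \cI(\ba,\bb)-\cI(\ba^+,\bb)-\cI(\ba,\bb^+).
\end{equation}
The constant polynomial $1$ has the symbol $\one$, equal to $1$ on
the empty tuple and $0$ elsewhere. The symbol $\bJ$ of $J$ equals
$uf(u)$ on tuples $(u)$ of length one and $0$ elsewhere. For
$\Re\alpha,\Re z>0$ define
\begin{equation}
\bR_{\alpha,z}(u)\ =\ \prod_i\big(e^{-\alpha u_i}-e^{-zu_i}\big).
\end{equation}
On squarefree integers this gives the coefficients of
$\zeta(s+\alpha/\cL)/\zeta(s+z/\cL)$. Set
\begin{equation}
\Xi(\alpha)=-\int_\R xV(x)e^{\alpha x}dx,\qquad
\Pi(z)=\int_\R P(x)e^{zx}dx=\frac1z\int\nu(x)e^{zx}dx.
\end{equation}
Both decay rapidly on vertical lines. By Laplace inversion in
\eqref{eq:defF}, the coefficients of $F$ on squarefree integers have
the symbol
\begin{equation}\label{eq:symbolF}
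\bF\ =\ \frac1{(2\pi i)^2}\int_{(1)}\int_{(1)}
\Xi(\alpha)\Pi(z)\,\bR_{\alpha,z}\,d\alpha\,dz.
\end{equation}
This symbol is real and vanishes for $|u|>2-\eta_0$. By Lemma
\ref{lem:abs}, all integrals in this section converge absolutely and
may be interchanged with those over the shifts.

\begin{lem}\label{lem:limit}
If $D_a$ and $D_b$ are each one of $1,J,F$, with symbols $\ba,\bb$,
then $\av{D_a\overline{D_b}}\to\cB(\ba,\bb)$.
\end{lem}

\begin{proof}
Let $0\le\xi\le1$ be smooth, with $\xi(x)=0$ for $x\le1$ and
$\xi(x)=1$ for $x\ge2$. The symbol
$\ba_\eta(u)=\ba(u)\prod_i\xi(u_i/\eta)$ is regular; let $a_\eta$ be
its sequence. By Lemma \ref{lem:small},
$\limsup_Q\|a-a_\eta\|\ll\eta$. In view of Lemma \ref{lem:zeros} and
dominated convergence in \eqref{eq:defB}, it suffices to prove the
assertion for the sequences of regular symbols.

In that case we use \eqref{eq:zeros}. Theorem \ref{thm:als} handles
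$I(a,b)$. Let $\lambda_\delta(p)=\lambda(p)\xi(\lambda(p)/\delta)$ on
primes and $\lambda_\delta=0$ elsewhere. By \eqref{eq:lambdaprime},
replacing $\lambda$ by $\lambda_\delta$ changes $I(a*\lambda,b)$ by
$O(\delta^{1/2})+o(1)$. Since $m\asymp n\le Q^{2-\eta}$ in
\eqref{eq:defI}, we may cut $a*\lambda_\delta$ off smoothly between
$Q^{2-\eta/2}$ and $Q^{2-\eta/4}$. The result differs from the
sequence of a regular symbol only on non-squarefree integers, and the
difference has norm $o(1)$. Theorem \ref{thm:als} applies, and
letting $\delta\to0$ gives $I(a*\lambda,b)\to\cI(\ba^+,\bb)$. The
third term is treated in the same way.
\end{proof}

In particular $\av1\to\cB(\one,\one)=1$. The moments of $J$ can be
read off from \eqref{eq:defcI}. We have
\begin{gather*}
\cI(\bJ,\one)=\cI(\bJ^+,\one)=0,\qquad
\cI(\bJ,\one^+)=\int_0^2f(u)\big(u-(u-1)_+\big)du,\\
\cI(\bJ,\bJ)=\int_0^2f(u)^2\big(u-(u-1)_+\big)du.
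\end{gather*}
Also $\bJ^+(u,w)=uw(f(u)+f(w))$. In $\cI(\bJ^+,\bJ)$ the tuples $g$
and $e'$ are empty, and $e$ has length zero or one. Hence
\[
\cI(\bJ^+,\bJ)\ =\ -\int_0^2\!\!\int_0^2f(u)f(u+w)\kappa(u,w)\,du\,dw.
\]
This proves \eqref{eq:J1} and \eqref{eq:J2}.

\subsection{A formula for ratios}

Write $X=1/z$, $X'=1/z'$ and $\sigma=X+X'$, and let
\begin{equation}
\Theta(w)\ =\ e^w\,\frac{1+Xw}{1-X'w}\ =\ 1+c_1w+c_2w^2+c_3w^3+\cdots.
\end{equation}
Thus
\begin{equation}\label{eq:cj}
c_1=1+\sigma,\qquad c_2=\foh+\sigma(1+X'),\qquad
c_3=\tfrac16+\sigma\big(\foh+X'+X'^2\big).
\end{equation}

\begin{lem}\label{lem:ratio}
If $\alpha,\beta,z,z'$ have positive real parts, then
\begin{multline}\label{eq:ratio}
\cB(\bR_{\alpha,z},\bR_{\beta,z'})\ =\
\frac{(1+\alpha X')(1+\beta X)}\sigma\\
\times\bigg[\frac{c_1}{\alpha+\beta}
\Big(1-\frac{\Theta(-\alpha)}{\Theta(\beta)}\Big)
-\frac{1-\Theta(-\alpha)}{\alpha\beta}
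\Big(1-\frac1{\Theta(\beta)}\Big)\bigg].
\end{multline}
\end{lem}

\begin{proof}
Let $\ba(u)=\prod_iA(u_i)$, where
$A(u)=\sum_j(e^{-\alpha_ju}-e^{-z_ju})$ has one or two terms and the
$\alpha_j$ are distinct. The image of $\ba(u)\,d^*u$ under
$u\mapsto|u|$ has Laplace transform
\[
\widehat a(w)\ =\ \exp\int_0^\infty A(u)e^{-wu}\frac{du}u
\ =\ \prod_j\frac{w+z_j}{w+\alpha_j}.
\]
So its density on $y>0$ is $\sum_j\varrho_je^{-\alpha_jy}$, where
$\varrho_j$ is the residue of $\widehat a$ at $-\alpha_j$. Inserting
the sign $(-1)^{\#u}$ replaces $\widehat a$ by $1/\widehat a$. The
same holds for $\bb=\bR_{\beta,z'}$, with
$\widehat b(w)=(w+z')/(w+\beta)$.

The integrals in \eqref{eq:defcI} now factor. That over $g$ is
$\widehat a(\beta)/\widehat a(z')$. For the $j$th term of the
density, those over $e$, $e'$ and $y$ are $1/\widehat a(\beta)$,
$1/\widehat b(\alpha_j)$ and
$\varrho_j(z'-\beta)e^{-\alpha_j-\beta}/(\alpha_j+\beta)^2$. Therefore
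\begin{equation}\label{eq:oneswap}
\cI(\ba,\bR_{\beta,z'})\ =\ \frac1{\widehat a(z')}
\bigg[\widehat a(\beta)-(z'-\beta)\sum_j
\frac{\varrho_je^{-\alpha_j-\beta}}
{(\alpha_j+\beta)(\alpha_j+z')}\bigg].
\end{equation}

Put $\theta=\Theta(-\alpha)$, $\theta'=1/\Theta(\beta)$ and
\[
\mathcal U\ =\ \frac{(\alpha+z')(\beta+z)}{(\alpha+\beta)(z+z')}
\ =\ \frac{(1+\alpha X')(1+\beta X)}{\sigma(\alpha+\beta)}.
\]
With one term, \eqref{eq:oneswap} reads
$\cI(\bR_{\alpha,z},\bR_{\beta,z'})=\mathcal U(1-\theta\theta')$. With
two terms, take $(\alpha_1,z_1)=(\alpha,z)$, differentiate in $z_2$
at $z_2=\alpha_2$, and let $\alpha_2\to0^+$. This turns $\ba$ into
$\bR_{\alpha,z}^+$, and gives
\[
\cI(\bR^+_{\alpha,z},\bR_{\beta,z'})\ =\ \mathcal U\Big[\frac1\beta-X'
+\theta\theta'\Big(\frac1\alpha+X'\Big)
-\theta'\Big(\frac1\alpha+\frac1\beta\Big)\Big].
\]
The remaining term of \eqref{eq:defB} follows by symmetry. Altogether
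\[
\cB(\bR_{\alpha,z},\bR_{\beta,z'})\ =\
\mathcal U\Big[c_1(1-\theta\theta')
-\Big(\frac1\alpha+\frac1\beta\Big)(1-\theta)(1-\theta')\Big],
\]
which is \eqref{eq:ratio}.
\end{proof}

\begin{rek}
The right side of \eqref{eq:ratio} vanishes at $\alpha=0$. This
reflects $L(\rho,\chi)=0$, and is a useful check on the off-diagonal
term in \eqref{eq:defcI}.
\end{rek}

\subsection{Integrating over the shifts}

For fixed $z,z'$, the right side of \eqref{eq:ratio} is entire in
$\alpha$ and $\beta$, and is bounded by a polynomial times
$(1+e^{-\Re\alpha})(1+e^{-\Re\beta})$. On the other hand
\[
\Xi(\alpha)\ =\ \frac d{d\alpha}
\Big(\frac1\alpha\int V'(x)e^{\alpha x}dx\Big).
\]
So $\Xi(\alpha)-\alpha^{-2}$ is entire, and
$\Xi(\alpha)\ll_A|\alpha|^{-A}e^{(1+\eta_0)\Re\alpha}$ when
$\Re\alpha\le1$ and $|\alpha|\ge1$. Moving the contour to the far
left, we see that integration against $\Xi(\alpha)\,d\alpha/(2\pi i)$
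amounts to differentiation at $\alpha=0$. The same is true of
$\beta$. The derivative of \eqref{eq:ratio} at $\alpha=0$ is
\begin{equation}\label{eq:H}
H(\beta,z')\ =\ \frac{1+\beta X}{\sigma\beta^2}
\bigg[\frac{c_1+\beta(c_1^2-c_2)}{\Theta(\beta)}-c_1+\beta c_2\bigg].
\end{equation}
For the integrals over $z$ and $z'$ we use
\begin{equation}\label{eq:Pi}
\frac1{2\pi i}\int_{(1)}\Pi(z)X^j\,dz=\int\nu(x)\frac{x^j}{j!}\,dx,
\qquad
\frac1{2\pi i}\int_{(1)}\Pi(z)\,ze^{-zx}\,dz=\nu(x).
\end{equation}

\emph{The mean of $F$.} We have $\bR_{\beta,\beta}=\one$. At
$z'=\beta$ the quantity $1/\Theta(\beta)$ vanishes, and \eqref{eq:H}
gives $H(\beta,\beta)=\foh+X$. This proves \eqref{eq:F1}.

\emph{The variance of $F$.} Since
\[
c_1+\beta(c_1^2-c_2)-(c_1-\beta c_2)\Theta(\beta)
\ =\ (c_2^2-c_1c_3)\beta^3+O(\beta^4),
\]
the derivative of \eqref{eq:H} at $\beta=0$ is, by \eqref{eq:cj},
\[
\frac{c_2^2-c_1c_3}\sigma\ =\
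\frac1{12\sigma}+\frac1{12}+\big(\foh+X\big)\big(\foh+X'\big).
\]
As $1/\sigma=\int_0^\infty ze^{-zx}\,z'e^{-z'x}dx$, \eqref{eq:Pi}
gives \eqref{eq:F2}.

\emph{The covariance.} Let $\bJ_\beta$ be the symbol $\bJ$ with
$f(u)$ replaced by $e^{-\beta u}$. It is the derivative of
$\bR_{\beta,z'}$ in $z'$ at $z'=\beta$. Put $Y=1/\beta$, so that now
$\sigma=X+Y$. Using $c_1^2-c_2=\foh+\sigma(1+X)$, we find from
\eqref{eq:H} that
\[
\frac{\partial H}{\partial z'}(\beta,\beta)\ =\
Y^2\bigg[\frac{\foh+X}\sigma-1-\sigma
+e^{-\beta}\Big(\frac{\foh+Y}\sigma+1+\sigma\Big)\bigg].
\]
As in the proof of \eqref{eq:J1},
$\cB(\one,\bJ_\beta)=-Y^2(1-e^{-\beta})$. Subtracting the product of
the means, $-(\foh+X)Y^2(1-e^{-\beta})$, leaves
\begin{multline*}
Y^2\big[\foh-Y+e^{-\beta}(\foh+Y)\big]\Big(1+\frac1\sigma\Big)\\
=\ \int_0^1\frac{u(1-u)}2e^{-\beta u}du
+\int_0^\infty ze^{-zx}\int_0^1\big(\foh-u\big)e^{-\beta(u+x)}du\,dx.
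\end{multline*}
Now write $f$ as an integral of the functions $e^{-\beta u}$ over
$\Re\beta=1$, and apply \eqref{eq:Pi}. This gives \eqref{eq:FJ} and
finishes the proof of Theorem \ref{thm:moments}. \qed

\section{Counting Multiple Zeros: Proof of Theorem
\ref{thm:main}}\label{sec:count}

Let $\phi\in C_c^\infty(-1,1)$ be real and even with $\int\phi=1$, and
take $f=2\phi*\phi$, where the convolution is now on $\R$. The
function $\mathcal K(x)=(\int\phi(u)e^{2\pi ixu}du)^2$ is
non-negative, has $\mathcal K(0)=1$, and has Fourier transform $f/2$.
For an integer $r\ge2$ and a real $t\ge0$ put
\begin{equation}
G\ =\ 1+t\big(\foh f(0)-r-J\big)-F.
\end{equation}
The next lemma is Xu's test \cite{Xu}, adapted to our family.

\begin{lem}\label{lem:test}
Uniformly over zeros with $|\gamma|\le\cL$ and $m_\rho\ge r$,
\begin{equation}
\Re G(\rho)\ \ge\ 1+t(m_\rho-r)-o(1).
\end{equation}
\end{lem}

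\begin{proof}
By positivity and \eqref{eq:explicit},
\[
m_\rho\ \le\ \sum_{\gamma'}
\mathcal K\Big(\frac{\cL(\gamma'-\gamma)}{2\pi}\Big)
\ =\ \foh f(0)-\Re J(\rho)+o(1).
\]
Split the convergent series
$\sum\chi(l)(\log l)l^{-\rho}(1-V(\log l/\cL))$ into smooth dyadic
pieces, each with $l\gg Q^{1+\eta_0}$. Poisson summation modulo $q$
has no zero frequency, so the series is $O(Q^{-10})$. The sum over
$d$ in \eqref{eq:defF} is $O(Q^{1/2})$. As $L'(\rho,\chi)=0$, we get
$F(\rho)=o(1)$.
\end{proof}

A unit interval at height $\gamma$ contains $O(\log(q(2+|\gamma|)))$
zeros, and $\omega$ decays rapidly. So the zeros with $|\gamma|>\cL$
contribute $o(1)$ to $\av{m_\rho^2}$, and Lemma \ref{lem:test} gives
\begin{equation}\label{eq:certificate}
\limsup_{Q\to\infty}
\av{1_{\{m_\rho\ge r\}}\big(1+t(m_\rho-r)\big)^2}
\ \le\ \lim_{Q\to\infty}\av{|G|^2}.
\end{equation}

Theorem \ref{thm:moments} evaluates the right side. The result is
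continuous in $\nu$ for the $L^2$ norm and in $f$ for the uniform
norm. Letting $\phi$ tend to $\foh1_{[-1,1]}$ in $L^2$, we may
therefore use in \eqref{eq:certificate} the values corresponding to
\begin{equation}
f(u)\ =\ 1-\frac u2\qquad(0\le u\le2)
\end{equation}
and to any real $\nu\in L^2(0,1)$.

For this $f$ the limit \eqref{eq:J1} is $-\frac7{12}$, and the first
integral in \eqref{eq:J2} is $\frac5{16}$. On the line $u+w=1+y$ with
$0\le y\le1$ we have $\kappa(u,w)=\min(u,w,y)$. This is symmetric
about $u=\frac{1+y}2$ and has integral $y$. So the second term in
\eqref{eq:J2} is
\[
2\int_0^1\frac{1-y}2\cdot\frac{3-y}4\cdot y\,dy\ =\ \frac5{48}.
\]
The limiting variance of $J$ is thus
$\frac5{16}+\frac5{48}-\frac{49}{144}=\frac{11}{144}$. The integral
over $u$ in \eqref{eq:FJ} is $\frac1{16}+\frac1{24}=\frac5{48}$,
whatever the value of $x$. Hence the right side of
\eqref{eq:certificate} becomes
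\begin{multline}\label{eq:quadratic}
\Big(1+t\big(\tfrac{13}{12}-r\big)
-\int_0^1\nu(x)\big(\foh+x\big)dx\Big)^2\\
+\frac1{12}\int_0^1\nu^2+\frac1{12}\Big(\int_0^1\nu\Big)^2
+\frac{5t}{24}\int_0^1\nu+\frac{11t^2}{144}.
\end{multline}

Put $\ell=24r-41$ and $s=1-t\ell/24$, and choose
\begin{equation}
\nu(x)\ =\ \frac{3s}2\,x-\frac{5t}8.
\end{equation}
Then $\int\nu=\frac{3s}4-\frac{5t}8$ and
$\int\nu^2=(\int\nu)^2+\frac{3s^2}{16}$. The first line of
\eqref{eq:quadratic} is $s^2/64$, and the second is
$\frac{7}{64}s^2+\frac{13}{1152}t^2$. Taking $t=24\ell/(\ell^2+52)$,
so that $s=52/(\ell^2+52)$, the total is
\begin{equation}
\frac{s^2}8+\frac{13t^2}{1152}\ =\ \frac{13}{2(\ell^2+52)}.
\end{equation}
This proves \eqref{eq:mainr}. When $r=2$ we have $\ell=7$ and
$t=\frac{168}{101}>1$, so $1+t(m-2)\ge m-1$ for all $m\ge2$. Then
\eqref{eq:certificate} gives \eqref{eq:main}. \qed

\appendix

\section{Convergence Estimates}\label{sec:app}

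For $T\ge1$ let $\mathbf m_T(u)=\prod_i\min(4,Tu_i)$.

\begin{lem}\label{lem:abs}
Fix $c>0$. Suppose that $|\ba(u)|\le(1+|u|)\mathbf m_T(u)$ and
$|\bb(u)|\le e^{-c|u|}\mathbf m_T(u)$. Then \eqref{eq:defcI}
converges absolutely, and the absolute integrals are at most
$(2T)^{O_c(1)}$.
\end{lem}

\begin{proof}
In both terms of \eqref{eq:defcI} the two symbols are evaluated at
tuples with the same sum, and in the second term this sum is at least
$y$. So, up to a constant, we may discard the factor $y-1$ and
replace both symbols by $\prod_iA(u_i)$ with
$A(u)=\min(4,Tu)e^{-cu/4}$. The integrals of $A$ and $A^2$ against
$du/u$ are $O(\log2T)$, so each integral over tuples is
$(2T)^{O(1)}$. Since $A(u)/u\le T$, the density of the image of
$\prod_iA(u_i)\,d^*u$ on $y>0$ is at most $T\exp\int A(u)\,du/u$. We
bound one density in \eqref{eq:defcI} in this way and integrate the
other over $y$.
\end{proof}

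If $\Re\alpha,\Re z\ge c$ and $T=1+|\alpha-z|$, then
$|e^{-\alpha u}-e^{-zu}|\le e^{-cu}\min(2,Tu)$. Using
$\#u\le2^{\#u}$ we get
\[
|\bR_{\alpha,z}(u)|\le e^{-c|u|}\mathbf m_T(u),\qquad
\sum_iu_i|\bR_{\alpha,z}(u^{(i)})|\le(1+|u|)\mathbf m_{2T}(u).
\]
Bounds of the same form hold for $\one$, $\bJ$, $\bJ_\beta$ and their
images under $\ba\mapsto\ba^+$, and the first bound holds for the
two-term products in the proof of Lemma \ref{lem:ratio}. Since $\Xi$
and $\Pi$ decay rapidly, Lemma \ref{lem:abs} justifies the uses of
Fubini's theorem, dominated convergence and differentiation under the
integral sign in \S\ref{sec:moments}.

\begin{lem}\label{lem:small}
Let $a$ be the coefficient sequence of $1$, $J$ or $F$, and let
$a_\eta$ be as in the proof of Lemma \ref{lem:limit}. Then
$\|a\|\ll1$ and $\|a-a_\eta\|\ll\eta+\cL^{-1}$, uniformly in
$\eta\in(0,1)$.
\end{lem}

\begin{proof}
We have $|a-a_\eta|\le|a|$, and $a(n)=a_\eta(n)$ unless $n$ is
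divisible by a prime $p\le Q^{2\eta}$ or by the square of a prime.
The claim for $1$ is trivial. For $J$ it follows from
$\sum_{p\le x}(\log p)^2/p\ll(\log x)^2$.

The coefficients of $F$ are supported on $n\le Q^2$. They are given
by \eqref{eq:symbolF} with $\bR_{\alpha,z}$ replaced by the
multiplicative function
$\tau_{\alpha,z}(n)=\sum_{dl=n}\mu(d)d^{-z/\cL}l^{-\alpha/\cL}$. With
$T=1+|\alpha-z|$ we have
$|\tau_{\alpha,z}(p^j)|\le\min(2,T\log p/\cL)$. Bounding the sum by
an Euler product gives
\[
\sum_{n\le Q^2}\frac{|\tau_{\alpha,z}(n)|^2}n\ \ll\ T^4.
\]
Restricting to the exceptional $n$ gains a factor
\[
\ll\ \frac{T^2}{\cL^2}\bigg(\sum_{p\le Q^{2\eta}}\frac{(\log p)^2}p
+\sum_p\frac{(\log p)^2}{p^2}\bigg)\ \ll\ T^2(\eta^2+\cL^{-2}).
\]
Minkowski's inequality and the rapid decay of $\Xi$ and $\Pi$ finish
the proof.
\end{proof}

\begin{thebibliography}{CLLR}

\bibitem[Alp]{Alp} L. Alp\"oge (with Claude), announcement of a proof
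of the Riemann hypothesis and of GRH for Dirichlet $L$-functions,
20 November 2026, \texttt{https://alpo.ge/remark.pdf}.

\bibitem[BHB]{BHB} H. M. Bui and D. R. Heath-Brown, \emph{On simple
zeros of the Riemann zeta-function}, Bull. London Math. Soc.
\textbf{45} (2013), 953--961.

\bibitem[CL]{CL} V. Chandee and Y. Lee, \emph{$n$-level density of
the low-lying zeros of primitive Dirichlet $L$-functions}, Adv. Math.
\textbf{369} (2020); arXiv:1706.02848.

\bibitem[CLLR]{CLLR} V. Chandee, Y. Lee, S.-C. Liu and M.
Radziwi\l\l, \emph{Simple zeros of primitive Dirichlet $L$-functions
and the asymptotic large sieve}, Q. J. Math. \textbf{65} (2014),
63--87.

\bibitem[CGL]{CGL} A. Chirre, F. Gon\c calves and D. de Laat,
\emph{Pair correlation estimates for the zeros of the zeta function
via semidefinite programming}, Adv. Math. \textbf{361} (2020);
arXiv:1810.08843.

\bibitem[CGG]{CGG} J. B. Conrey, A. Ghosh and S. M. Gonek,
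\emph{Simple zeros of the Riemann zeta-function}, Proc. London Math.
Soc. \textbf{76} (1998), 497--522.

\bibitem[CIS]{CIS} J. B. Conrey, H. Iwaniec and K. Soundararajan,
\emph{Asymptotic large sieve}, arXiv:1105.1176.

\bibitem[CS]{CS} J. B. Conrey and N. C. Snaith, \emph{Applications of
the $L$-functions ratios conjectures}, Proc. London Math. Soc.
\textbf{94} (2007), 594--646.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number
Theory}, AMS Colloquium Publications \textbf{53}, 2004.

\bibitem[Mon]{Mon} H. L. Montgomery, \emph{The pair correlation of
zeros of the zeta function}, Proc. Sympos. Pure Math. \textbf{24}
(1973), 181--193.

\bibitem[Oz]{Oz} A. E. \"Ozl\"uk, \emph{On the $q$-analogue of the
pair correlation conjecture}, J. Number Theory \textbf{59} (1996),
319--351.

\bibitem[So]{So} K. Sono, \emph{A note on simple zeros of primitive
Dirichlet $L$-functions}, Bull. Aust. Math. Soc. \textbf{93} (2016),
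19--30.

\bibitem[Xu]{Xu} Y. Xu, \emph{Simple zeros of the Riemann
zeta-function: a local multiplicity test and long mixed moments},
arXiv:2611.34546.

\end{thebibliography}

\end{document}
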